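\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\renewcommand\labelenumi{(\roman{enumi})}
\renewcommand\theenumi\labelenumi
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ootimes}{\mathbin{\overline{\otimes}}}

\title[A Short Proof of H\"older Continuity]{A Short Proof of H\"older Continuity for Distributions of Noncommutative Polynomials, with Optimal Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{free Fisher information, conjugate variables, noncommutative polynomials, H\"older continuity, resolvents}
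\subjclass[2020]{46L54}

\begin{document}

\begin{abstract}
Banna and Mai proved that a selfadjoint noncommutative polynomial of degree $d\geq1$ in variables of finite non-microstates free Fisher information has a H\"older continuous cumulative distribution function. Their exponent is $\frac{2}{3(2^d-1)}$ in general and $\frac{1}{2^d-1}$ for Lipschitz conjugate variables. We give a short proof which starts from the definition of conjugate variables and uses only the Leibniz rule, a geometric series, and elementary Hilbert space estimates. It recovers their theorem, including the explicit H\"older coefficients, and improves the exponents to $\frac{2}{3d}$ and $\frac{1}{d}$. These values are optimal for every $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(X_1,\dots,X_n)$ be a tuple of selfadjoint operators in a \emph{tracial $W^\ast$-probability space} $(\M,\tau)$, that is, in a von Neumann algebra with a faithful normal tracial state. The joint distribution of $X$ is in general not a measure, so its regularity has to be examined indirectly. One way is to evaluate a selfadjoint noncommutative polynomial $P$ at $X$. The operator $Y=P(X)$ has a spectral distribution $\mu_Y$ with respect to $\tau$, and one asks how regular the \emph{cumulative distribution function} $\F_Y(t):=\mu_Y((-\infty,t])$ is.

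For non-constant $P$, continuity of $\F_Y$ was established by Shlyakhtenko and Skoufranis \cite{SS15} for freely independent variables without atoms. Mai, Speicher, and Weber \cite{MSW17} and Charlesworth and Shlyakhtenko \cite{CS16} extended this to tuples of full free entropy dimension. Quantitative estimates were found in \cite{CS16} for tuples with a dual system, and in \cite{MSY18} for certain linear matrix pencils in tuples whose non-microstates free Fisher information $\Phi^\ast(X)$, introduced by Voiculescu \cite{Voi98}, is finite.

Building on these works, Banna and Mai \cite[Theorem 1.1]{BM20} treated polynomials of any degree $d\geq1$. They showed that $\F_Y$ is H\"older continuous with exponent $\frac{2}{3(2^d-1)}$ if $\Phi^\ast(X)<\infty$, and with exponent $\frac{1}{2^d-1}$ if $X$ has Lipschitz conjugate variables, and they gave explicit H\"older coefficients in both cases.

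The purpose of this paper is to give a simpler proof of their theorem. The argument yields the following stronger statement, in which $\gamma(X)$ is the constant defined in \eqref{eq:gamma}.

\begin{theorem}\label{thm:main}
Let $X=(X_1,\dots,X_n)$ be a tuple of selfadjoint operators in $(\M,\tau)$. Let $P\in\C\langle x_1,\dots,x_n\rangle$ be selfadjoint of degree $d\geq1$, let $a\neq0$ be the coefficient in $P$ of some monomial of degree $d$, and put $Y:=P(X)$.
\begin{enumerate}
\item If $\Phi^\ast(X)<\infty$, then for all $s,t\in\R$
$$|\F_Y(t)-\F_Y(s)|\leq 2^{\frac{d+1}{2}}\,\Phi^\ast(X)^{\frac13}\Big(\frac{|t-s|}{|a|}\Big)^{\frac{2}{3d}}.$$
\item If $X$ has Lipschitz conjugate variables, then for all $s,t\in\R$
$$|\F_Y(t)-\F_Y(s)|\leq 2^{\frac{d+1}{2}}\,\gamma(X)\Big(\frac{|t-s|}{|a|}\Big)^{\frac{1}{d}}.$$
\end{enumerate}
\end{theorem}

Since $\F_Y$ is bounded and $d\leq 2^d-1$, this implies H\"older continuity with the exponents of \cite{BM20}. The coefficients stated there follow as well; see Subsection \ref{subsec:constants}. The exponents in Theorem \ref{thm:main} are optimal by Example \ref{ex:optimal}, and to our knowledge they are new for $d\geq2$.

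As in \cite{BM20}, one can conclude that $Y$ has finite free entropy $\chi^\ast(Y)$.

\begin{corollary}\label{cor:entropy}
If $\Phi^\ast(X)<\infty$, then $\chi^\ast(P(X))>-\infty$ for all non-constant selfadjoint $P\in\C\langle x_1,\dots,x_n\rangle$.
\end{corollary}

Let us compare the two proofs. Both lower the degree of $P$ step by step, using the weighted derivatives $\Delta_{v,j}$ of \cite{MSW17}. In \cite{CS16,BM20} the weights $v$ are projections. To handle them, the proof in \cite{BM20} draws on Dabrowski's norm bounds \cite{Dab10}, an inequality derived from them in \cite{MSW17}, Kaplansky's density theorem, and the absence of zero divisors. It also needs a Bernstein type inequality to control the operator norms of the intermediate polynomials. Each step loses a square root, which accounts for the term $2^d$.

We use instead the weight $v=(1+AA^\ast)^{-1}$, where $A=P(X)$, and keep track of the single number
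$$h(A):=\tau\big((1+A^\ast A)^{-1}\big)\in(0,1].$$
This weight is a geometric series in a polynomial, and its defining equation yields the required estimate directly (Lemma \ref{lem:resolvent}). The Cauchy--Schwarz inequality then shows that, after a suitable rescaling, lowering the degree reduces $h$ by at most a factor of $2$. None of the tools listed above is used. We do keep the algebraic identity of Dabrowski that underlies his norm bounds, and we prove it in a few lines. The induction is in the spirit of classical sublevel set estimates for commutative polynomials, where the exponent $\frac1d$ is familiar; see for instance \cite{CW01}.

Section \ref{sec:prelim} fixes the terminology. Section \ref{sec:Hoelder} contains the proof of Theorem \ref{thm:main} and the comparison of constants. Corollary \ref{cor:entropy} is deduced in Section \ref{sec:entropy}.

\section{Background on free differential operators}\label{sec:prelim}

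We write $\M_0$ for the von Neumann algebra generated by $X_1,\dots,X_n$. The inner product of $L^2(\M_0,\tau)$ is $\langle\eta,\zeta\rangle=\tau(\eta\zeta^\ast)$, so that $\langle\eta b,\zeta\rangle=\langle\eta,\zeta b^\ast\rangle$ for $b\in\M_0$.

\subsection{Noncommutative derivatives}

Let $\P:=\C\langle x_1,\dots,x_n\rangle$ be the $\ast$-algebra of polynomials in $n$ noncommuting selfadjoint indeterminates. For $1\leq j\leq n$ and $v\in\M_0$, define linear maps $\partial_j:\P\to\P\otimes\P$ and $\Delta_{v,j}:\P\to\P$ on monomials $W$ by
$$\partial_jW:=\sum_{W=W_1x_jW_2}W_1\otimes W_2,\qquad \Delta_{v,j}W:=\sum_{W=W_1x_jW_2}\tau\big(vW_1(X)\big)\,W_2.$$
Suppose that $P$ has degree $d\geq1$ and that a monomial $x_jW$ of degree $d$ has coefficient $a$ in $P$. Then $\Delta_{v,j}P$ has degree at most $d-1$, and
\begin{equation}\label{eq:leading}
\text{the coefficient of $W$ in $\Delta_{v,j}P$ is $\tau(v)\,a$},
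\end{equation}
because a monomial $W_1x_jW$ can occur in $P$ only if $W_1=1$.

\subsection{Conjugate variables and free Fisher information}

Following \cite{Voi98}, vectors $\xi_1,\dots,\xi_n\in L^2(\M_0,\tau)$ are called \emph{conjugate variables} for $X$ if
\begin{equation}\label{eq:conjugate}
\tau\big(\xi_jW(X)\big)=(\tau\otimes\tau)\big((\partial_jW)(X)\big)\qquad\text{for all $W\in\P$ and all $j$}.
\end{equation}
They are unique, since the operators $W(X)$ are dense in $L^2(\M_0,\tau)$. Replacing $W$ by $W^\ast$ and taking complex conjugates shows that $\xi_j^\ast$ also satisfies \eqref{eq:conjugate}, so $\xi_j=\xi_j^\ast$. One sets $\Phi^\ast(X):=\sum_j\|\xi_j\|_2^2$ if conjugate variables exist, and $\Phi^\ast(X):=\infty$ otherwise.

\subsection{The Lipschitz condition}\label{subsec:Lipschitz}

The conjugate variables are \emph{Lipschitz} \cite{Dab14,BM20} if each $\xi_j$ lies in the domain of the $L^2$-closure $\overline{\partial}_j$ of $\partial_j$ and $\overline{\partial}_j\xi_j\in\M_0\ootimes\M_0$. Explicitly, for each $j$ there are $Z_m\in\P$ such that $Z_m(X)\to\xi_j$ in $L^2$ and $(\partial_jZ_m)(X)$ converges in $L^2$ to the bounded operator $\overline{\partial}_j\xi_j$. In this case we put
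\begin{equation}\label{eq:gamma}
g_j:=(\id\otimes\tau)(\overline{\partial}_j\xi_j)\in\M_0\qquad\text{and}\qquad\gamma(X):=\max_{1\leq j\leq n}\|g_j\|^{1/2}.
\end{equation}

\section{H\"older continuity with optimal exponents}\label{sec:Hoelder}

We first check that Theorem \ref{thm:main} cannot hold with larger exponents. The following example extends \cite[Example 3.1]{BM20} and is not needed for the proof.

\begin{example}\label{ex:optimal}
Let $n=1$ and $Y=X_1^d$. If $X_1$ has density $(1-\kappa)t^{-\kappa}$ on $(0,1]$ with $0<\kappa<\frac13$, then this density lies in $L^3(\R)$, which implies $\Phi^\ast(X_1)<\infty$ by \cite[Proposition 3.5]{Voi98}. We have $\mu_Y((0,\delta])=\delta^{(1-\kappa)/d}$ for $0<\delta\leq1$. Taking $\kappa$ close to $\frac13$ rules out any exponent above $\frac{2}{3d}$ in (i).

If $X_1$ is a standard semicircular element, then $\xi_1=X_1$ is a Lipschitz conjugate variable, and $\mu_Y((0,\delta])\geq\mu_{X_1}((0,\delta^{1/d}])\sim\delta^{1/d}/\pi$ as $\delta\searrow0$. This rules out any exponent above $\frac1d$ in (ii).
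\end{example}

From now on, $X$ has conjugate variables $\xi_1,\dots,\xi_n$. To treat both parts of Theorem \ref{thm:main} at once, we put
$$(\alpha,K):=\begin{cases}\big(\tfrac32,\ \Phi^\ast(X)^{1/2}\big)&\text{in case (i)},\\[2pt] \big(1,\ \gamma(X)\big)&\text{in case (ii)}.\end{cases}$$

\subsection{Two lemmas for the proof of Theorem \ref{thm:main}}

Fix an index $j$ and define a linear map $T:\P\to L^2(\M_0,\tau)$ by
$$TW:=\xi_jW(X)-(\Delta_{1,j}W)(X).$$
In the notation of \cite{Voi98}, this vector is $\partial_j^\ast(1\otimes W(X))$. Clearly $T1=\xi_j$. The conjugate relation \eqref{eq:conjugate} and the Leibniz rule for $\partial_j$ give, respectively,
\begin{align}
\tau(TW)&=0,\label{eq:centered}\\
T(WU)&=(TW)\,U(X)-(\Delta_{W(X),j}U)(X)\label{eq:Leibniz}
\end{align}
for all $U,W\in\P$.

\subsubsection{Dabrowski's identity}

The first lemma goes back to Dabrowski \cite{Dab10,Dab14}; see also \cite{Mai15} and \cite[Chapter 8]{MS17}.

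\begin{lemma}\label{lem:symmetry}
For all $U,V,W\in\P$, we have
\begin{equation}\label{eq:symmetry}
\langle T(VU),TW\rangle=\langle TV,T(WU^\ast)\rangle.
\end{equation}
If the conjugate variables are Lipschitz, then moreover
\begin{equation}\label{eq:Lipschitz}
\langle TW,\xi_j\rangle=\tau\big(W(X)g_j\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Leibniz}, the vectors $T(Vx_k)$ and $(TV)X_k$ differ by a multiple of $1$, and likewise for $W$. By \eqref{eq:centered}, the range of $T$ is orthogonal to $1$. Hence
$$\langle T(Vx_k),TW\rangle=\langle(TV)X_k,TW\rangle=\langle TV,(TW)X_k\rangle=\langle TV,T(Wx_k)\rangle.$$
Moving one letter at a time gives \eqref{eq:symmetry} for monomials $U$, and both sides are linear in $U$.

Next, take $Z_m$ as in Subsection \ref{subsec:Lipschitz}. Applying $\tau$ to \eqref{eq:Leibniz} with $U=Z_m$ and using \eqref{eq:centered}, we get
$$\tau\big((TW)Z_m(X)\big)=(\tau\otimes\tau)\big((W(X)\otimes1)(\partial_jZ_m)(X)\big).$$
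Since $\xi_j=\xi_j^\ast$, this becomes \eqref{eq:Lipschitz} as $m\to\infty$.
\end{proof}

Note that $K\geq\|\xi_j\|_2$; in case (ii), this follows from \eqref{eq:Lipschitz} with $W=1$. As $\tau(\xi_jX_j)=1$, we obtain
\begin{equation}\label{eq:K}
K\|X_j\|\geq1,\qquad\text{and in particular $K>0$}.
\end{equation}

\subsubsection{A resolvent estimate}

For $A\in\M_0$, consider the positive contractions
\begin{equation}\label{eq:uv}
u:=(1+A^\ast A)^{-1}\qquad\text{and}\qquad v:=(1+AA^\ast)^{-1}.
\end{equation}
From $vA=Au$ we get $u=1-A^\ast vA$. Since $v=1-vAA^\ast$ and $\tau$ is a trace, it follows that $\tau(v)=\tau(u)=h(A)$.

\begin{lemma}\label{lem:resolvent}
Let $P\in\P$ and $A:=P(X)$, and let $u,v$ be as in \eqref{eq:uv}. Then $B:=(\Delta_{v,j}P)(X)$ satisfies
$$\tau(BuB^\ast)\leq K^2\,h(A)^{3-2\alpha}.$$
\end{lemma}

\begin{proof}
We expand $v$ in a geometric series. Put $c:=(2+\|A\|^2)^{-1}$ and
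$$H:=1-c(1+PP^\ast),\qquad V_m:=c\sum_{k=0}^{m-1}H^k.$$
Then $V_m(1+PP^\ast)=1-H^m$ and $0\leq H(X)\leq1-c$, so $V_m(X)\to v$ in norm. Iterating \eqref{eq:Leibniz} gives
$$T(H^k)=\xi_jH(X)^k-\sum_{l=0}^{k-1}(\Delta_{H(X)^l,j}H)(X)\,H(X)^{k-1-l}.$$
The map $w\mapsto(\Delta_{w,j}H)(X)$ is bounded in operator norm, being a finite sum of maps $w\mapsto\tau(wb)b'$ with $b,b'\in\M_0$. Therefore $\|T(H^k)\|_2=O(k(1-c)^k)$. It follows that $TV_m$ converges in $L^2$ to some $\eta$, and by \eqref{eq:Leibniz} that $T(V_mP)\to\eta A-B$.

Now \eqref{eq:symmetry} gives $\|T(V_mP)\|_2^2=\langle TV_m,T(V_mPP^\ast)\rangle$, whence
$$\|TV_m\|_2^2+\|T(V_mP)\|_2^2=\langle TV_m,\xi_j-T(H^m)\rangle.$$
Letting $m\to\infty$, we arrive at
\begin{equation}\label{eq:energy}
\|\eta\|_2^2+\|\eta A-B\|_2^2=\langle\eta,\xi_j\rangle.
\end{equation}
On the left we complete the square, using $1+AA^\ast=v^{-1}$ and $1-A^\ast vA=u$:
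$$\|\eta\|_2^2+\|\eta A-B\|_2^2=\|\eta v^{-1/2}-BA^\ast v^{1/2}\|_2^2+\tau(BuB^\ast).$$
Thus $\tau(BuB^\ast)\leq\langle\eta,\xi_j\rangle$, and it remains to bound this inner product.

In case (i), \eqref{eq:energy} implies $\|\eta\|_2^2\leq\|\eta\|_2\|\xi_j\|_2$, so $\langle\eta,\xi_j\rangle\leq\|\xi_j\|_2^2\leq K^2$. In case (ii), \eqref{eq:Lipschitz} applied to $V_m$ gives $\langle\eta,\xi_j\rangle=\tau(vg_j)$, which is at most $\|g_j\|\tau(v)\leq K^2h(A)$ because $v\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The induction runs over all polynomials, selfadjoint or not.

\begin{proposition}\label{prop:induction}
Let $P\in\P$ have degree $d\geq1$, and let $a\neq0$ be the coefficient in $P$ of a monomial of degree $d$. Then
$$|a|\,h(P(X))^{\alpha d}\leq2^{\alpha d(d-1)/2}K^d.$$
\end{proposition}

\begin{proof}
Write the monomial as $x_jW$. Let $A:=P(X)$, take $u,v$ from \eqref{eq:uv}, and put
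$$\theta:=h(A)=\tau(u)=\tau(v),\qquad Q:=K^{-1}\theta^{\alpha-1}\Delta_{v,j}P.$$
By \eqref{eq:leading}, $Q$ has degree $d-1$ and contains $W$ with coefficient $K^{-1}\theta^\alpha a$. By Lemma \ref{lem:resolvent},
\begin{equation}\label{eq:Q}
\tau\big(u\,Q(X)^\ast Q(X)\big)\leq\theta.
\end{equation}

If $d=1$, then $Q$ is the constant $K^{-1}\theta^\alpha a$, and \eqref{eq:Q} reads $|a|\theta^\alpha\leq K$, as required.

Let $d\geq2$ and put $D:=1+Q(X)^\ast Q(X)$. The Cauchy--Schwarz inequality, together with $u\leq1$ and \eqref{eq:Q}, gives
$$\theta^2=\langle D^{-1/2}u^{1/2},D^{1/2}u^{1/2}\rangle^2\leq\tau(uD^{-1})\,\tau(uD)\leq h(Q(X))\cdot2\theta.$$
Hence $h(Q(X))\geq\theta/2$, and the induction hypothesis for $Q$ yields
$$K^{-1}\theta^\alpha|a|\,(\theta/2)^{\alpha(d-1)}\leq2^{\alpha(d-1)(d-2)/2}K^{d-1}.$$
Multiplying by $2^{\alpha(d-1)}K$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
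Let $s\in\R$ and $r>0$. Since $(1+x^2)^{-1}\geq\frac12$ on $[-1,1]$, we have $\mu_Y([s-r,s+r])\leq2h((Y-s)/r)$. Proposition \ref{prop:induction}, applied to $(P-s)/r$ and its coefficient $a/r$, therefore gives
\begin{equation}\label{eq:interval}
\mu_Y([s-r,s+r])^{\alpha d}\leq Mr\qquad\text{with}\qquad M:=\frac{2^{\alpha d(d+1)/2}K^d}{|a|}.
\end{equation}
For $t\neq s$, choose $r=|t-s|$ and raise both sides to the power $\frac{1}{\alpha d}$.
\end{proof}

\subsection{Comparison of the H\"older coefficients}\label{subsec:constants}

We verify that \eqref{eq:interval} also contains the explicit constants of \cite[Theorem 1.1]{BM20}. Fix $R\geq\max_j\|X_j\|$, write $P=\sum_Wa_WW$ as a sum over monomials, and let $a$ be a coefficient of largest modulus in degree $d$. Put $N:=2^d-1$ and
$$\|P\|_R:=\sum_W|a_W|R^{\deg W},\qquad\rho:=\frac{|a|R^d}{\|P\|_R},\qquad C_d:=\prod_{k=1}^{d-1}\Big(\frac{d!}{(d-k)!}\Big)^{2^{k-1}/N}.$$
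Let $L:=8\Phi^\ast(X)^{1/2}$ in case (i) and $L:=\max_j(\|\xi_j\|+2\|g_j\|^{1/2})$ in case (ii). With the coefficients given in \cite[Section 3.3]{BM20}, the theorem of Banna and Mai states that
\begin{equation}\label{eq:BM}
|\F_Y(t)-\F_Y(s)|\leq\Big(C_d\,\rho^{-2^{d-1}/N}\,RL\,\|P\|_R^{-1/N}\Big)^{\frac1\alpha}\,|t-s|^{\frac{1}{\alpha N}}.
\end{equation}
We have $d\leq d(d+1)/2\leq N$ and $2^\alpha K\leq L$, and $RK\geq1$ by \eqref{eq:K}. Since $\delta:=|\F_Y(t)-\F_Y(s)|\leq1$, we infer from \eqref{eq:interval} that
$$\delta^{\alpha N}\leq\delta^{\alpha d}\leq2^{\alpha N}(RK)^d\,\frac{|t-s|}{|a|R^d}\leq(RL)^N\,\frac{|t-s|}{\rho\,\|P\|_R}.$$
This implies \eqref{eq:BM}, because $C_d\geq1$ and $\rho\leq1$.

\section{Consequences for free entropy}\label{sec:entropy}

For a single selfadjoint operator $Y$, \cite[Proposition 4.5]{Voi94} and \cite[Proposition 7.6]{Voi98} give
$$\chi^\ast(Y)=-I(\mu_Y)+\frac34+\frac12\log(2\pi),\qquad I(\mu):=\iint\log\frac{1}{|s-t|}\,d\mu(t)\,d\mu(s).$$
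It therefore suffices to bound the logarithmic energy $I(\mu_Y)$ from above.

\begin{proof}[Proof of Corollary \ref{cor:entropy}]
For $Y=P(X)$ and every $s\in\R$, \eqref{eq:interval} shows that
\begin{align*}
\int_\R\log\frac{1}{M|s-t|}\,d\mu_Y(t)&\leq\int_0^\infty\mu_Y\big(\{t\mid M|s-t|\leq e^{-x}\}\big)\,dx\\
&\leq\int_0^\infty e^{-x/(\alpha d)}\,dx=\alpha d.
\end{align*}
Integrating over $s$ gives $I(\mu_Y)\leq\alpha d+\log M$. With the values from case (i), this reads
\[
I(\mu_Y)\leq\frac d2\log\Phi^\ast(X)-\log|a|+\frac{3d}{2}+\frac{3d(d+1)}{4}\log2<\infty.\qedhere
\]
\end{proof}

\begin{thebibliography}{MSW17}

\bibitem[BM20]{BM20}
M.~Banna and T.~Mai, \emph{H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information}, J. Funct. Anal. \textbf{279} (2020), 108710. Numbering refers to arXiv:1809.11153.

\bibitem[CW01]{CW01}
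A.~Carbery and J.~Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. \textbf{8} (2001), 233--248.

\bibitem[CS16]{CS16}
I.~Charlesworth and D.~Shlyakhtenko, \emph{Free entropy dimension and regularity of non-commutative polynomials}, J. Funct. Anal. \textbf{271} (2016), 2274--2292.

\bibitem[Dab10]{Dab10}
Y.~Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. \textbf{258} (2010), 3662--3674.

\bibitem[Dab14]{Dab14}
Y.~Dabrowski, \emph{A free stochastic partial differential equation}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{50} (2014), 1404--1455.

\bibitem[Mai15]{Mai15}
T.~Mai, \emph{Regularity of distributions of Wigner integrals}, preprint (2015), arXiv:1512.07593.

\bibitem[MSW17]{MSW17}
T.~Mai, R.~Speicher, and M.~Weber, \emph{Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension}, Adv. Math. \textbf{304} (2017), 1080--1107.

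\bibitem[MSY18]{MSY18}
T.~Mai, R.~Speicher, and S.~Yin, \emph{The free field: zero divisors, Atiyah property and realizations via unbounded operators}, preprint (2018), arXiv:1805.04150.

\bibitem[MS17]{MS17}
J.~A. Mingo and R.~Speicher, \emph{Free probability and random matrices}, Fields Institute Monographs, vol.~35, Springer, 2017.

\bibitem[SS15]{SS15}
D.~Shlyakhtenko and P.~Skoufranis, \emph{Freely independent random variables with non-atomic distributions}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6267--6291.

\bibitem[Voi94]{Voi94}
D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, II}, Invent. Math. \textbf{118} (1994), 411--440.

\bibitem[Voi98]{Voi98}
D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory, V: Noncommutative Hilbert transforms}, Invent. Math. \textbf{132} (1998), 189--227.

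\end{thebibliography}

\end{document}
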